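# The price of tuning: matching the best regularization parameter for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer, Yu and Gaynanova bound the prediction error of penalized least squares for an arbitrary design, at a tuning parameter that depends on the unobserved noise. For Gaussian noise, we replace that parameter by one computed from the data. We also replace their bound by the smallest error attained at any tuning parameter, up to a factor $1+\delta$ and an additive remainder. In squared error, the remainder is of order $\sigma^2\log n$ for any convex penalty and $\sigma^2\log\min\{n,\log p\}$ for the lasso. Both orders are optimal among all estimators. Nothing is assumed about the design or the signal. The results extend to several tuning parameters and to an estimated noise level.

## 1. Setting and previous results

Let $Y=\mu+\varepsilon$ with $\mu=X\beta^*$, where $X\in\mathbb R^{n\times p}$ is deterministic and has rank $d\ge1$. Let $\Omega_1,\dots,\Omega_k:\mathbb R^p\to[0,\infty)$ be convex. For $\lambda\in(0,\infty)^k$ put $\Omega_\lambda=\sum_j\lambda_j\Omega_j$ and
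$$
\hat\beta_\lambda(y)\in\arg\min_\beta\Big\{\tfrac12\|y-X\beta\|^2+\Omega_\lambda(\beta)\Big\},\qquad f_\lambda(y)=X\hat\beta_\lambda(y).\tag{1}
$$
We assume that the minimum is attained, as it is for seminorms and for coercive penalties. For a set $\Lambda$ of tuning parameters, write
$$
L(\lambda)=\|f_\lambda(Y)-\mu\|,\qquad L_*=\inf_{\lambda\in\Lambda}L(\lambda).
$$
Thus $L_*$ is the error of an oracle that chooses $\lambda$ knowing both the signal and the noise.

**The theorem to be improved.** Lederer, Yu and Gaynanova [1] take $\Omega_j(\beta)=\|M_j\beta\|_{q_j}$ and projections $P_j$ with $\sum_jP_jM_j^+M_j=I$. They assume that the variables $N_j=\|(XP_jM_j^+)^\top\varepsilon\|_{q_j}^*$ are positive. These satisfy $\langle\varepsilon,X\beta\rangle\le\sum_jN_j\Omega_j(\beta)$ for all $\beta$. Their Theorem 2.1 states that, at $\lambda^\circ=(c_jN_j)_{j\le k}$,
$$
L(\lambda^\circ)^2\le\inf_{u\in(0,1),\,\beta}\Big\{\frac{\|X\beta-\mu\|^2}{4u(1-u)}+\sum_j\frac{N_j\big[(1+c_j)\Omega_j(\beta)-(c_j-1)\Omega_j(\hat\beta_{\lambda^\circ})\big]}{1-u}\Big\}.\tag{2}
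$$

They also allow a data term $g(\|Y-X\beta\|^2)$, as in the square-root lasso. At a point with residual $r\neq0$, the optimality condition for link $g$ and parameter $2g'(\|r\|^2)\lambda$ is that of (1) with parameter $\lambda$. The link therefore only relabels solutions, and it suffices to study (1).

Inequality (2) has two limitations. The parameter $\lambda^\circ$ cannot be computed, and it need not be a good parameter: with correlated designs, much smaller values can give faster rates [2]. The authors of [1] note that the loss-minimizing parameter is unknown and that they give no selection rule. Data-driven selection for the lasso is posed as Problem 1 in [3].

**The best comparisons with $L_*$ that I know of.**

- *Lasso, arbitrary design.* Bellec [3] aggregates the supports on the lasso path. For sub-Gaussian noise, with probability at least $1-2e^{-x}$, his estimator has squared error at most
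$$
\min_\lambda\Big\{L(\lambda)^2+96\sigma^2\|\hat\beta_\lambda\|_0\log\frac{ep}{\|\hat\beta_\lambda\|_0\vee1}\Big\}+\sigma^2(24+22x).\tag{3}
$$
The selection rules reviewed in [4] pay a similar term. The extra term in (3) grows with the support, and it is at least $96\sigma^2\log(ep)$ whenever $\hat\beta_\lambda\ne0$.
- *General convex penalties.* Bellec and Zhang [5, Theorem 3.7] analyse selection by Stein's unbiased risk estimate from a finite list. Their remainder in $L$ grows with the length of the list and can be of order $\sigma n^{1/4}$.
- *Linear estimators.* For ordered linear smoothers, such as ridge regression, a dimension-free remainder is possible [6, 7].
- *Cross-validation and related rules.* Asymptotically optimal lasso tuning is known for i.i.d. Gaussian designs and a compact range of $\lambda$ [8]. The papers [9, 10] give rates rather than comparisons with $L_*$.

## 2. New results

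From now on $\varepsilon\sim N(0,\sigma^2I_n)$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We treat three cases.

| Case | Penalty | $\Lambda$ | $\Gamma$ | $H$ |
|---|---|---|---|---|
| I | lasso | $(0,\infty)$ | $\min\{\sqrt d,\log(ep)\}$ | $\log(e\Gamma)$ |
| II | any convex penalty, $k=1$ | $(0,\infty)$ | $\sqrt d$ | $\log(e\Gamma)$ |
| III | $k$ convex penalties with $\Omega_j(0)=0$ | $\Lambda_B$ | $\sqrt d$ | $k\log\big(e(k+d+\lVert\mu\rVert/\sigma+\log B)\big)$ |

Here $B\ge1$ and $\Lambda_B=\{\lambda\in(0,\infty)^k:\max_j\lambda_j\le B\min_j\lambda_j\}$.

**The selection rule.** Fix an accuracy $\delta\in(0,1]$ and a working noise level $\tau>0$. Put $s=\sqrt{1+\delta}$.

1. Draw $Z\sim N(0,I_n)$ independently of $Y$. Set $U=Y+\tau\sqrt\delta\,Z$ and $V=Y-\tau Z/\sqrt\delta$.
2. Choose any $\hat\lambda\in\Lambda$ such that
$$
\|V-f_{s\hat\lambda}(U)\|^2\le\inf_{\lambda\in\Lambda}\|V-f_\lambda(U)\|^2+\tau^2.\tag{4}
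$$
3. Output the ordinary estimator $\hat\beta_{\hat\lambda}(Y)$, computed from the original data.

The splitting in step 1 is known [11, 12, 13]. By itself it estimates the risk at an inflated noise level. We show that dividing the selected parameter by $s$ transfers its optimality to the original data.

**Theorem 1.** *There are absolute constants $c_0,C>0$ with the following property in each of the three cases. Let $\tau$ be deterministic with $|\tau/\sigma-1|\le c_0\delta/\Gamma$. For every $X$, $\beta^*$ and $x\ge0$, with probability at least $1-e^{-x}$, every $\hat\lambda$ satisfying (4) obeys*
$$
L(\hat\lambda)\le(1+\delta)L_*+C\sigma\sqrt{\frac{H+\log(1/\delta)+x}{\delta}}.\tag{5}
$$
*Consequently,*
$$
\mathbb EL(\hat\lambda)^2\le(1+\delta)^3\,\mathbb EL_*^2+C\sigma^2\delta^{-2}\big(H+\log(1/\delta)\big).\tag{6}
$$

For the lasso, this replaces the support term in (3) by a term of order at most $\sigma^2\log\log p$, with a leading constant arbitrarily close to one.

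For general penalties, letting $\lambda\to0$ shows that $L_*$ is at most the least squares error, which is of order $\sigma\sqrt d$. So $\delta=d^{-1/3}$ gives $L(\hat\lambda)\le L_*+O_P(\sigma d^{1/6}\sqrt{\log(ed)})$ over the whole path in Case II. This improves on the order $\sigma n^{1/4}$ for finite lists in [5].

The next theorem shows that the remainders cannot be reduced.

**Theorem 2.** *Let $m\ge40$ and $k\ge1$ be integers. There is a block-diagonal design with $k$ blocks, each having at most $2m^6$ rows and at most $e^{m^6}$ columns of equal norm, with the following property. Let $\Omega_j$ be the $\ell_1$ norm of block $j$. There is a finite set $\mathcal B$ of $2k$-sparse vectors, each with $\|X\beta^*\|\le4\sigma\sqrt k\,m^4$, such that*
$$
\max_{\beta^*\in\mathcal B}\ \inf_{\lambda\in\Lambda_m}\mathbb EL(\lambda)^2\le36k\sigma^2,
\qquad
\inf_{\tilde\mu}\max_{\beta^*\in\mathcal B}\mathbb E\|\tilde\mu-\mu\|^2\ge\frac{k\sigma^2\log m}{16}.
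$$
*The second infimum is over all estimators, which may be randomized and may know $\sigma$. The same two bounds hold for a design with at most $2m^7$ rows and columns per block, with each $\Omega_j$ a weighted $\ell_1/\ell_\infty$ group norm.*

**Corollary 3 (the price of tuning the lasso).** *Fix $K>1$. If $\min\{n,\log p\}$ exceeds a constant depending on $K$, then*
$$
\sup_{X\in\mathbb R^{n\times p}}\ \inf_{\tilde\mu}\ \sup_{\beta^*}\Big\{\mathbb E\|\tilde\mu-\mu\|^2-K\,\mathbb EL_*^2\Big\}\ \asymp_K\ \sigma^2\log\min\{n,\log p\}.
$$

*Proof.* The upper bound is (6). For the lower bound, take $k=1$ and $m=\lfloor\min\{n/2,\log p\}^{1/6}\rfloor$ in Theorem 2. Pad the design with zero rows and repeated columns. ∎

Likewise, take $m=\lfloor(n/2k)^{1/7}\rfloor$ in the group version of Theorem 2. This shows that the order $\log n$ in Case II is optimal even when $p\le n$. It also shows that the order $k\log n$ in Case III is optimal when $k\le\sqrt n$ and $B$ and $\|\mu\|/\sigma$ are polynomial in $n$. In particular, the dimension-free theorems of [6, 7] do not extend to the lasso or to general norm penalties.

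The noise level may be estimated from the same data.

**Corollary 4 (unknown variance).** *Let $\hat\sigma>0$ be any function of $Y$, and let $\eta=c_0\delta/(2\Gamma)$. Obtain $\tau$ by rounding $\hat\sigma$ down to an integer power of $e^\eta$. Then (5) holds with probability at least*
$$
1-3e^{-x}-\mathbb P\big(|\log(\hat\sigma/\sigma)|>\eta\big).
$$
*For the lasso with columns of norm at most $\sqrt n$, take*
$$
\hat\sigma=\min_\beta\Big\{\frac{\|Y-X\beta\|}{\sqrt n}+\lambda_0\|\beta\|_1\Big\},\qquad\lambda_0=4\sqrt{\frac{\log(ep)}n}.
$$
*For fixed $\delta$, the last probability then tends to zero if $p\to\infty$ and $(1+\|\beta^*\|_1/\sigma)\log^{3/2}p=o(\sqrt n)$.*

### Comparison with (2)

We have $L_*\le L(\lambda)$ for every $\lambda\in\Lambda$, even one that depends on $\beta^*$ and $\varepsilon$. Hence every prediction bound valid at any such parameter transfers to $\hat\lambda$ through (5). This includes (2), the bounds for correlated designs in [2], and the usual fast-rate bounds.

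For $k=1$ we always have $\lambda^\circ\in\Lambda$. For $k\ge2$, take the $c_j$ equal and rescale the $M_j$ so that $\mathbb EN_j=1$. Each $N_j$ is a supremum of $|\langle u,\varepsilon\rangle|$ over a compact subset of the range of $X$. Its longest vector $u$ satisfies $\sigma\|u\|\sqrt d\ge1$, so $\mathbb P(N_j\le t)\le t\sqrt d$. Markov's inequality gives $\mathbb P(N_j\ge1/t)\le t$. Therefore $\mathbb P(\lambda^\circ\notin\Lambda_B)\le2k\sqrt{d/B}$. Since $B$ enters $H$ only through $\log\log B$, one may take $B=e^n$.

The transferred bound can also have a better constant than (2). Take $k=1$ and $\lambda=N_1$. The optimality condition (7) below, with $b=\beta^*$, gives
$$
L(N_1)^2\le N_1\Omega_1(\beta^*)-\langle\varepsilon,\mu\rangle.
$$
So the first term of (6) is at most $(1+\delta)^3\,\mathbb E[N_1]\,\Omega_1(\beta^*)$. At $\beta=\beta^*$ and $c_1=1$, inequality (2) gives $2\,\mathbb E[N_1]\,\Omega_1(\beta^*)$, for a parameter that cannot be computed.

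### Scope

Inequality (2) holds for any noise, and (3) for sub-Gaussian noise. Theorem 1 assumes Gaussian noise of approximately known or estimable level. No such theorem can hold in the generality of (2) or (3).

To see this, take the lasso with $X=I_n$ and compare two models:

- $\mu=0$ and $\sigma=1$;
- $\mu\sim N(0,(1-1/n)I_n)$ and $\sigma^2=1/n$.

In both, $Y\sim N(0,I_n)$ and $\mathbb EL_*^2\le1$. By the triangle inequality, every estimator has risk at least $(\sqrt n-1)^2/4$ in one of them.

I do not claim that Gaussianity itself is necessary, or that the dependence on $\delta$ is optimal.

## 3. Deterministic facts

Fits depend only on the projection of the data onto the range of $X$. Projecting $V$ changes both sides of (4) by the same amount. So in Sections 3–5 and in the proof of Theorem 1 we may take $n=d$.

Dividing the data by $\nu>0$ amounts to replacing $\Omega_j(\beta)$ by $\Omega_j(\nu\beta)/\nu^2$, which preserves each of the three cases. So we may also take $\sigma=1$. Write
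$$
h_\lambda(z)=f_\lambda(\mu+z)-\mu,\qquad\ell_\lambda(z)=\|h_\lambda(z)\|.
$$
The optimality condition for (1) is
$$
\langle y-f_\lambda(y),\,Xb-f_\lambda(y)\rangle\le\Omega_\lambda(b)-\Omega_\lambda(\hat\beta_\lambda(y))\qquad\text{for all }b.\tag{7}
$$

The next lemma collects classical properties of proximal maps. A version of part (c) for constrained least squares is used in [14].

**Lemma 5.**

*(a) The map $f_\lambda$ is single-valued, monotone and 1-Lipschitz.*

*(b) Let $\theta>0$, $r=y-f_\lambda(y)$ and $r'=y-f_{\theta\lambda}(y)$. Then*
$$
\|r'-r\|^2\le(\theta-1)\langle r,r'-r\rangle.
$$
*If $\theta\ge1$, then also $\|r'-r\|^2\le\|r'\|^2-\|r\|^2$.*

*(c) For $\theta\ge1$ and every $z$, we have $\ell_\lambda(z)\le\ell_{\theta\lambda}(\theta z)\le\theta\,\ell_\lambda(z)$.*

*Proof.* Let $u=f_\lambda(y)$ and $u'=f_{\theta\lambda}(y')$. Apply (7) to each solution, with $b$ equal to the other. Multiply the first inequality by $\theta$ and add the second. The penalties cancel, leaving
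$$
\langle\theta(y-u)-(y'-u'),\,u'-u\rangle\le0.
$$

For $\theta=1$ this reads $\|u'-u\|^2\le\langle y'-y,u'-u\rangle$, which proves (a).

For $y'=y$ it reads $\langle\theta r-r',r-r'\rangle\le0$, which is the first claim of (b). If $\theta\ge1$, that claim gives $\langle r,r'-r\rangle\ge0$, and the second follows by expanding $\|r'\|^2$.

For (c), take $y=\mu+z$ and $y'=\mu+\theta z$, and put $h=u-\mu$ and $h'=u'-\mu$. The inequality reads $\langle h'-\theta h,h'-h\rangle\le0$. By Cauchy–Schwarz, $(\|h'\|-\|h\|)(\|h'\|-\theta\|h\|)\le0$. ∎

By (b), the map $t\mapsto f_{t\lambda}(y)$ is continuous, so the suprema along rays below are measurable.

We use Gaussian concentration in the following form. If $F$ is 1-Lipschitz and $z$ is standard Gaussian, then $\operatorname{Var}F(z)\le1$ and $\mathbb P(F(z)>\mathbb EF(z)+\sqrt{2x})\le e^{-x}$. Its application to $\ell_\lambda$ at a fixed $\lambda$ appears in [15].

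## 4. The correlation between noise and fit

For the lasso, the next lemma is the source of the iterated logarithm. Related uses of the lasso's degrees of freedom appear in [5, 10].

**Lemma 6.** *Fix $\lambda$ and let $z\sim N(0,I_d)$. For $x\ge0$, with probability at least $1-2e^{-x}$,*
$$
|\langle z,h_\lambda(z)\rangle|\le12\,\Gamma\big(\ell_\lambda(z)^2+1+x\big).
$$

*Proof.* Write $h=h_\lambda(z)$, $\ell=\|h\|$ and $D=|\langle z,h\rangle|$. With probability at least $1-e^{-x}$,
$$
D\le(\sqrt d+\sqrt{2x})\,\ell\le\sqrt d\,(\ell^2+1+x).
$$
It remains to prove the bound for the lasso with $q=\log(ep)$ in place of $\Gamma$.

We use a result of Tibshirani and Taylor [16, Section 3], valid for every $X$. For almost every $y$, the map $f_\lambda$ is affine near $y$. Its derivative is the orthogonal projection onto the span of the columns $X_j$ with $|\langle X_j,y-f_\lambda(y)\rangle|=\lambda$, and this span contains $f_\lambda(y)$. At $y=\mu+z$, let $\hat J$ index columns that form a basis of this span.

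By Lemma 5(a), the map $z\mapsto z+h_\lambda(z)$ is Lipschitz and injective. Its Jacobian determinant is $2^{|\hat J|}$ almost everywhere. Let $\varphi$ be the standard Gaussian density. The change of variables formula gives
$$
\mathbb E\Big[2^{|\hat J|}e^{-\langle z,h\rangle-\ell^2/2}\Big]=\int2^{|\hat J|}\,\varphi(z+h_\lambda(z))\,dz\le1.
$$
By Markov's inequality and $1/\log2<2$, with probability at least $1-e^{-x}$,
$$
|\hat J|\le2D+\ell^2+2x.\tag{8}
$$

For $J\subset\{1,\dots,p\}$, let $\Pi_J$ be the orthogonal projection onto the span of $\mu$ and the columns indexed by $J$. Then $\mathbb Ee^{\|\Pi_Jz\|^2/4}\le2^{(|J|+1)/2}$, so
$$
\mathbb E\sum_Je^{\|\Pi_Jz\|^2/4-q|J|}\le\sqrt2\Big(1+\frac{\sqrt2}{ep}\Big)^p\le e.
$$
Hence, with probability at least $1-e^{-x}$, we have $\|\Pi_Jz\|^2\le4(q|J|+1+x)$ for all $J$.

Since $h=\Pi_{\hat J}h$, this bound and (8) give
$$
D^2\le4\ell^2\big(q|\hat J|+1+x\big)\le8q\ell^2D+12q(\ell^2+1+x)^2.
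$$
Therefore $D\le8q\ell^2+\sqrt{12q}\,(\ell^2+1+x)\le12q(\ell^2+1+x)$. ∎

## 5. Bounds that hold at all tuning parameters

The idea is to discretize the path according to its expected residual sum of squares. The resulting bounds do not depend on the conditioning of $X$ or on the range of $\lambda$.

**Proposition 7.** *Let $0<\gamma\le\gamma_0$, where $\gamma_0\le1$ is a small absolute constant. Let $x\ge0$ and $\Delta=\sqrt{H+\log(1/\gamma)+x}$. Let $z,w,\xi$ each have law $N(0,I_d)$. Assume that $\xi$ is independent of $w$; their joint law is otherwise arbitrary. With probability at least $1-e^{-x}$, for all $\lambda\in\Lambda$,*
$$
|\ell_\lambda(z)-\ell_\lambda(w)|\le C\big(\gamma\min\{\ell_\lambda(z),\ell_\lambda(w)\}+\Delta\big),\tag{9}
$$
$$
|\langle\xi,h_\lambda(w)\rangle|\le C\big(1+\ell_\lambda(w)\big)\big(\gamma\ell_\lambda(w)+\Delta\big),\tag{10}
$$
$$
|\langle v,h_\lambda(v)\rangle|\le C\,\Gamma\big(\ell_\lambda(v)+\Delta\big)^2\qquad\text{for }v\in\{z,w\}.\tag{11}
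$$

*Proof.* Since $H\ge1$, it suffices to obtain failure probability $Ce^{-x}$ and then shift $x$ by a constant. Steps 1–4 treat Cases I and II, with a scalar parameter $t>0$.

**Step 1: a deterministic partition.** Define
$$
\rho_t=\mathbb E\ell_t(w),\qquad T_t(w)=\|w-h_t(w)\|^2-\|w\|^2=\ell_t(w)^2-2\langle w,h_t(w)\rangle.
$$
By Lemma 5(b), $T_t(w)$ is nondecreasing in $t$, and
$$
\|h_t(w)-h_{t'}(w)\|^2\le|T_t(w)-T_{t'}(w)|.\tag{12}
$$
Lemma 6 and concentration of $\ell_t$ give, for each $t$ and all $u\ge0$,
$$
\mathbb P\big(|T_t|>C\Gamma(\rho_t^2+1+u)\big)\le3e^{-u}.\tag{13}
$$
Integrating gives $\mathbb E|T_t|\le C\Gamma(1+\rho_t)^2$.

For $i\in\mathbb Z$, let $I_i=\{t:i\le\mathbb ET_t<i+1\}$. These intervals partition $(0,\infty)$. Discard the empty ones and fix a point $t_i$ in each of the others. Put
$$
S_i=\sup_{t\in I_i}T_t-\inf_{t\in I_i}T_t.
$$
Monotonicity in $t$ and monotone convergence give $\mathbb ES_i\le1$. By (12), for $t\in I_i$,
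$$
|\ell_t-\ell_{t_i}|\le\sqrt{S_i},\qquad|\rho_t-\rho_{t_i}|\le1.\tag{14}
$$

Set $x_i=x+2\log(3+|i|)$, so that $\sum_ie^{-x_i}\le e^{-x}$. For $t\in I_i$ we have $3+|i|\le C\Gamma(1+\rho_t)^2$. Also $\log(1+\rho_t)\le\log(1/\gamma)+\gamma\rho_t$. Therefore
$$
1+\sqrt{x_i}\le C(\gamma\rho_t+\Delta)\qquad\text{for }t\in I_i.\tag{15}
$$

**Step 2: proof of (9).** The function $w\mapsto\sup_{t\in I_i}|\ell_t(w)-\rho_t|$ is 1-Lipschitz. Its mean is at most 3, by (14) and $\operatorname{Var}\ell_{t_i}\le1$. So it exceeds $3+\sqrt{2x_i}$ with probability at most $e^{-x_i}$.

Take a union bound over $i$ and over $v\in\{z,w\}$, and use (15). Outside an event of probability $2e^{-x}$,
$$
|\ell_t(v)-\rho_t|\le C(\gamma\rho_t+\Delta)\qquad\text{for all }t\text{ and }v\in\{z,w\}.
$$
If $\gamma_0$ is small enough, this implies
$$
\rho_t\le2\min\{\ell_t(z),\ell_t(w)\}+C\Delta,\tag{16}
$$
and (9) follows.

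**Step 3: proof of (10).** Condition on $w$. Split $I_i$ into at most $1+S_i$ pieces, on each of which $T_t(w)$ stays in an interval of length one. Fix a piece and a point $t_0$ in it.

By (12), the increments of the Gaussian process $\langle\xi,h_t(w)\rangle$ on this piece have variances no larger than those of a Brownian motion on an interval of length one. The Sudakov–Fernique inequality gives, for either sign,
$$
\mathbb E_\xi\sup_t\ \pm\langle\xi,h_t(w)-h_{t_0}(w)\rangle\le\sqrt{2/\pi}.
$$
Each of these two suprema is 1-Lipschitz in $\xi$. The variable $\langle\xi,h_{t_0}(w)\rangle$ is Gaussian with standard deviation $\ell_{t_0}(w)\le1+\ell_t(w)$. So, with conditional probability at least $1-4e^{-x_i}$, throughout the piece,
$$
|\langle\xi,h_t(w)\rangle|\le1+\big(2+\ell_t(w)\big)\sqrt{2x_i}.
$$
The total failure probability over all pieces is at most $\sum_i4e^{-x_i}\,\mathbb E(1+S_i)\le8e^{-x}$. Now (15) and (16) give (10).

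**Step 4: proof of (11).** Since $T_t$ is monotone in $t$, for every $u$,
$$
\mathbb P\Big(\sup_{t\in I_i}|T_t|>u\Big)\le2\sup_{t\in I_i}\mathbb P(|T_t|>u).
$$
Combine this with (13), (14) and a union bound. Outside an event of probability $12e^{-x}$, we have $|T_t(v)|\le C\Gamma(\rho_t^2+1+x_i)$ for all $i$, all $t\in I_i$ and $v\in\{z,w\}$. Since $2\langle v,h_t(v)\rangle=\ell_t(v)^2-T_t(v)$, inequalities (15) and (16) give (11).

**Step 5: Case III.** Put $Q=\|\mu\|+\sqrt d+\sqrt{2x}$ and $\zeta=Q^{-4}$. Outside an event of probability $3e^{-x}$, all of the vectors $z$, $w$, $\xi$, $\mu+z$ and $\mu+w$ have norm at most $Q$.

Consider the rays through the vectors whose coordinates are integer powers of $1+\zeta$ in $[1,B]$. Their number $R$ is at most $(1+2Q^4\log B)^k$. We have
$$
Q+\log B\le(k+d+\|\mu\|+\log B)(1+x/k),
$$
so $\log R\le C(H+x)$. Each ray is an instance of Case II. Apply Steps 1–4 to each ray with $x+\log R$ in place of $x$. This proves (9)–(11) on all the rays simultaneously.

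Every $\lambda\in\Lambda_B$ has a point $\lambda'$ on one of these rays with $\lambda'\le\lambda\le(1+\zeta)\lambda'$ coordinatewise. Adding (7) for $\lambda$ and $\lambda'$ gives
$$
\|f_\lambda(y)-f_{\lambda'}(y)\|^2\le\sum_j(\lambda_j-\lambda'_j)\big(\Omega_j(\hat\beta_{\lambda'})-\Omega_j(\hat\beta_\lambda)\big)\le\zeta\,\Omega_{\lambda'}(\hat\beta_{\lambda'})\le\frac{\zeta\|y\|^2}{2}.
$$
The last step compares the objective in (1) with its value at $\beta=0$.

For $\|y\|\le Q$, the two fits therefore differ by at most $1/Q$. On passing from $\lambda'$ to $\lambda$, each norm and each inner product in (9)–(11) changes by at most one. Since $\Delta\ge1$, the three bounds extend to $\Lambda_B$ with a larger $C$. ∎

## 6. Proofs of Theorem 1 and Corollary 4

*Proof of Theorem 1.* Recall that $\sigma=1$. We take $c_0\le\min\{\gamma_0,1/20\}$ and fix its value at the end. Until then, the constants $C$ do not depend on $c_0$. Let $\gamma=c_0\delta^{3/2}$, and let $\Delta$ be as in Proposition 7.

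Put $z=\varepsilon$ and
$$
\nu=\sqrt{1+\delta\tau^2},\qquad w=\frac{z+\tau\sqrt\delta\,Z}{\nu},\qquad\xi=\frac{\tau\sqrt\delta\,z-Z}{\nu}.
$$
Then $1\le\nu\le1+0.6\,\delta$, and $w$ and $\xi$ are independent standard Gaussian vectors. Direct substitution gives
$$
U=\mu+\nu w,\qquad V-\mu=\frac{1-\tau^2}{\nu}\,w+\frac{\tau(1+\delta)}{\nu\sqrt\delta}\,\xi.\tag{17}
$$

Let $g_\lambda=f_{\nu\lambda}(U)-\mu=h_{\nu\lambda}(\nu w)$. Apply Proposition 7 to the original problem, and again to the problem with the data divided by $\nu$. The second problem has the same $\Gamma$ and no larger $H$. Shifting $x$ by $\log2$, we obtain an event of probability at least $1-e^{-x}$ on which (9) and (11) hold and, for all $\lambda\in\Lambda$,
$$
|\langle\xi,g_\lambda\rangle|\le C(1+\|g_\lambda\|)(\gamma\|g_\lambda\|+\Delta),\qquad|\langle w,g_\lambda\rangle|\le C\Gamma(\|g_\lambda\|+\Delta)^2.\tag{18}
$$
We work on this event. Fix any $\lambda\in\Lambda$, and let $\tilde\lambda=s\hat\lambda/\nu$. This lies in $\Lambda$ because $\Lambda$ is a cone.

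**Step 1: selection on the noisier path.** Put $a=\|g_{\tilde\lambda}\|$ and $b=\|g_\lambda\|$. Rule (4) gives
$$
a^2-b^2\le\tau^2+2\langle V-\mu,\ g_{\tilde\lambda}-g_\lambda\rangle.
$$
Suppose that $a>\max\{b,\Delta\}$. The left side is at least $a(a-b)$. By (17) and (18), the right side is at most
$$
Ca\Big(\frac{\gamma a+\Delta}{\sqrt\delta}+|\tau-1|\,\Gamma a\Big)\le Ca\Big(c_0\delta a+\frac\Delta{\sqrt\delta}\Big).
$$
For small $c_0$, dividing by $a$ and rearranging gives
$$
a\le(1+Cc_0\delta)\,b+C\Delta/\sqrt\delta.\tag{19}
$$
This also holds trivially if $a\le\max\{b,\Delta\}$.

**Step 2: return to the original noise.** Lemma 5(c) gives $\ell_{\tilde\lambda}(w)\le a$ and $b\le\nu\ell_\lambda(w)$. With (9), these yield
$$
L(\tilde\lambda)\le(1+C\gamma)a+C\Delta,\qquad b\le\nu(1+C\gamma)L(\lambda)+C\Delta.
$$
Insert (19) and take the infimum over $\lambda$:
$$
L(\tilde\lambda)\le(1+0.6\,\delta)(1+Cc_0\delta)L_*+C\Delta/\sqrt\delta.\tag{20}
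$$

**Step 3: from $\tilde\lambda$ to $\hat\lambda$.** The two parameters coincide if $\tau=1$. In general $\hat\lambda=\theta\tilde\lambda$ with $\theta=\nu/s$, and
$$
|\theta-1|\le\delta\,|\tau^2-1|\le3c_0\delta^2/\Gamma.
$$
Write $h=h_{\tilde\lambda}(z)$ and $h'=h_{\hat\lambda}(z)$. By Lemma 5(b) and (11),
$$
\|h-h'\|^2\le|\theta-1|\,|\langle z-h,h-h'\rangle|\le Cc_0\delta^2\big(L(\tilde\lambda)+L(\hat\lambda)+\Delta\big)^2.
$$
For small $c_0$ this gives $L(\hat\lambda)\le(1+C\sqrt{c_0}\,\delta)L(\tilde\lambda)+C\Delta$.

Combine this with (20), and fix $c_0$ so small that the product of the leading factors is at most $1+\delta$. Then $\Delta^2\le C(H+\log(1/\delta)+x)$, which proves (5).

Integrating the tail bound gives
$$
\mathbb E\big(L(\hat\lambda)-(1+\delta)L_*\big)_+^2\le C\big(H+\log(1/\delta)\big)/\delta.
$$
Now (6) follows from $(u+v)^2\le(1+\delta)u^2+(1+1/\delta)v^2$. ∎

*Proof of Corollary 4.* If $|\log(\hat\sigma/\sigma)|\le\eta$, then $\log(\tau/\sigma)\in(-2\eta,\eta]$. Only three deterministic grid values satisfy this, and each has $|\tau/\sigma-1|\le2\eta=c_0\delta/\Gamma$. Apply Theorem 1 to these three values.

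For the second claim, the event $\|X^\top\varepsilon\|_\infty\le\lambda_0\sqrt n\,\|\varepsilon\|$ has probability tending to one. Indeed, $\|\varepsilon\|\ge\sigma\sqrt n/2$ with probability tending to one, and $\|X^\top\varepsilon\|_\infty\le2\sigma\sqrt{n\log(ep)}$ with probability at least $1-1/p$. On this event, for every $\beta$,
$$
\frac{\|Y-X\beta\|}{\sqrt n}\ge\frac{\langle\varepsilon,Y-X\beta\rangle}{\sqrt n\,\|\varepsilon\|}\ge\frac{\|\varepsilon\|}{\sqrt n}-\lambda_0\big(\|\beta\|_1+\|\beta^*\|_1\big).
$$
Together with the choice $\beta=\beta^*$, this gives $\big|\hat\sigma-\|\varepsilon\|/\sqrt n\big|\le\lambda_0\|\beta^*\|_1$. Hence
$$
|\hat\sigma/\sigma-1|\le O_P(n^{-1/2})+\lambda_0\|\beta^*\|_1/\sigma=o_P(1/\log p).
$$
Since $\Gamma\le\log(ep)$, the claim follows. ∎

## 7. Proof of Theorem 2

We construct $m$ signals that the data cannot reliably distinguish. The lasso estimates each of them accurately at a parameter that depends on the signal. Take $\sigma=1$, and first let $k=1$.

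**The design.** Work in $\mathbb R\times\mathbb R\times\mathbb R^m\times\mathbb R^{m^6}$. Put
$$
A=3m^4,\qquad a=\tfrac12\sqrt{\log m},\qquad\pi_j=2m^2+j^2/2.
$$
For $1\le j\le m$ and $\omega\in\{-1,1\}^{m^6}$, define
$$
\mu_j=(A,0,ae_j,0),\qquad v_{j,\omega}=(A,0,ae_j,\ j\omega/m^4).
$$
The columns of $X$ are
$$
x_{j,\omega,\pm}=v_{j,\omega}/\pi_j\pm(0,b_j,0,0).
$$
Since $\|v_{j,\omega}\|$ does not depend on $\omega$, we can choose the $b_j\ge0$ so that all columns have the same norm. There are $m^6+m+2\le2m^6$ rows and $2m\,2^{m^6}\le e^{m^6}$ columns. Each signal has norm at most $4m^4$ and has the 2-sparse representation $\mu_j=\frac{\pi_j}2(x_{j,\omega,+}+x_{j,-\omega,-})$.

**The oracle has bounded risk.** Let $Y=\mu_i+z$ with $z=(z_0,z_1,z',z'')$. Put $S=\|z''\|_1/m^3$, which has mean $S_0=\sqrt{2/\pi}\,m^3$ and variance $1-2/\pi$. Choose the deterministic parameter
$$
\lambda=\frac{S_0}{im}\in[m/2,\ m^2].
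$$
The event
$$
\|(z_0,z_1)\|\le2,\qquad\|z'\|_\infty\le2\sqrt{\log m},\qquad|S-S_0|\le2
$$
has probability at least $1-e^{-2}-2/m-0.1>1/2$. We show that $L(\lambda)\le5$ on it.

Let $v=v_{i,\operatorname{sign}(z'')}$ and $r=(r_0,0,z',z'')$, where $r_0$ is defined by
$$
\langle v,r\rangle=Ar_0+az'_i+iS/m=\lambda\pi_i.
$$
Then $|r_0|\le(2.5\,m^4+\log m+m^3)/A\le1$. We claim that
$$
|\langle v_{j,\omega},r\rangle|\le\lambda\pi_j\qquad\text{for all }j,\omega.\tag{21}
$$
Start from the identity
$$
\langle v_{j,\omega},r\rangle=\lambda\pi_i+a(z'_j-z'_i)+\frac{j\langle\omega,z''\rangle}{m^4}-\frac{iS}m,
$$
and note that $|\langle\omega,z''\rangle|\le m^3S$.

For $j=i$, the right side is at most $\lambda\pi_i$. For $j\ne i$, it is at most
$$
\lambda\pi_i+2\log m+\lambda i(j-i)+2=\lambda\pi_j-\frac\lambda2(j-i)^2+2\log m+2\le\lambda\pi_j,
$$
because $\lambda/2\ge m/4\ge2\log m+2$ for $m\ge40$. In all cases, it is at least
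$$
\lambda\pi_i-2\log m-2S\ge m^3-2m^3\ge-\lambda\pi_j.
$$
This proves (21).

By (21), $\|X^\top r\|_\infty\le\lambda$. Moreover $v=X\beta$ for a vector with $\|\beta\|_1=\pi_i$, and $\langle v,r\rangle=\lambda\pi_i$. These are the optimality conditions for $f_\lambda(v+r)=v$. Finally,
$$
Y-(v+r)=\big(z_0-r_0,\ z_1,\ 0,\ -i\operatorname{sign}(z'')/m^4\big)
$$
has norm at most 4, and $\|v-\mu_i\|=i/m\le1$. Since $f_\lambda$ is 1-Lipschitz, $L(\lambda)\le5$.

Thus $L(\lambda)$ is a 1-Lipschitz function of $z$ with median at most 5. Gaussian isoperimetry gives $\mathbb P(L(\lambda)>5+t)\le\frac12e^{-t^2/2}$. Hence $\mathbb E(L(\lambda)-5)_+^2\le1$ and $\mathbb EL(\lambda)^2\le36$.

**Every estimator has large risk.** Let $i$ be uniform on $\{1,\dots,m\}$. Distinct signals are at squared distance $2a^2$, so each pairwise Kullback–Leibler divergence equals $a^2=\frac14\log m$. By Fano's inequality, every guess of $i$ is wrong with probability at least
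$$
1-\frac14-\frac{\log2}{\log m}\ge\frac12.
$$
Given an estimator $\tilde\mu$, guess the index of the nearest signal. A wrong guess forces $\|\tilde\mu-\mu_i\|^2\ge a^2/2$. The Bayes risk is therefore at least $a^2/4=(\log m)/16$.

**Several blocks.** Take $k$ copies of the design, with independent uniform indices. Problem (1) separates over the blocks, and the ratio of any two of the chosen parameters is at most $m$. So the oracle risk is at most $36k$. For estimating one block, the other blocks supply only independent randomness. The Bayes risks therefore add up to at least $k(\log m)/16$.

**The group norm.** In each block, use $m$ groups of coefficients $\beta_j=(\beta_{j0},\beta_j'')\in\mathbb R^{1+m^6}$, and set
$$
X\beta=\sum_j\Big[\beta_{j0}\,\mu_j+(0,0,0,\ j\beta_j''/m^4)\Big],\qquad\Omega(\beta)=\sum_j\pi_j\|\beta_j\|_\infty.
$$
There are $m(m^6+1)\le2m^7$ columns. The extreme points of the unit ball of $\Omega$ are mapped to the vectors $\pm v_{j,\omega}/\pi_j$. So (21) says that $\langle r,X\beta\rangle\le\lambda\Omega(\beta)$ for all $\beta$. Also $v=X\beta$ for a vector with $\Omega(\beta)=\pi_i$. Hence $f_\lambda(v+r)=v$ again, and the rest of the proof is unchanged. ∎
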